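\documentclass{amsart}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Pol}{\mathcal{P}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\card}{card}
\DeclareMathOperator{\nul}{nul}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Int}{int}

\begin{document}
\title{An Asymptotic Improvement of Tchakaloff's Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Tchakaloff's Theorem and its extensions provide positive quadrature rules of degree $n$ on $\R^d$ with at most $N=\binom{n+d}{d}$ nodes. For a wide class of measures on compact semialgebraic sets, we lower this estimate to $(c_d+o(1))N$ as $n\to\infty$, where $c_d<1$ in every dimension and $c_d=O(1/d)$. The order $1/d$ is best possible. We also prove that no such gain is available for arbitrary measures when $d\ge3$: the Carath\'eodory number of the truncated moment problem is then $(1-o(1))N$.
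\end{abstract}

\maketitle

\section{Introduction}

Tchakaloff \cite{TCH} proved that, on polynomials of bounded degree, integration against a compactly supported density can be replaced by a positive combination of point evaluations, using no more points than the dimension of the polynomial space. The hypotheses were relaxed by Putinar \cite{PUT} and by Curto and Fialkow \cite{CF}, among others, but the number of points stayed essentially the same. In this paper we reduce that number by a factor of order $d$ under a mild regularity assumption, and we show that some assumption is needed.

Let $\Pol_n$ be the space of real polynomials on $\R^d$ of total degree at most $n$, and put $N_{n,d}:=\dim\Pol_n=\binom{n+d}{d}$. Let $\mu$ be a positive Borel measure with $\Pol_n\subseteq L^1(\mu)$. A \textit{quadrature rule} for $\mu$ of \textit{degree} $n$ and \textit{size} $M$ is an identity
\begin{equation}\label{rule}
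\int p\,d\mu=\sum_{k=1}^M\rho_k\,p(x_k)\qquad(p\in\Pol_n)
\end{equation}
with weights $\rho_k>0$ and nodes $x_k\in\supp\mu$. We write $M_n(\mu)$ for the least possible size, and $M_n^*(\mu)\le M_n(\mu)$ for the least size when the nodes may lie anywhere in $\R^d$. Let $N_{n,d;\mu}$ be the dimension of $\Pol_n|_{\supp\mu}$; it equals $N_{n,d}$ if the support has interior points. The main result of Curto and Fialkow reads as follows.

\begin{theorem}\label{thmCF}\cite[Theorem 1.4]{CF}
If $\Pol_{n+1}\subseteq L^1(\mu)$, then $M_n(\mu)\le1+N_{n,d;\mu}$.
\end{theorem}

Bayer and Teichmann \cite{BT} dispensed with the extra moment and the extra node. Their result is also contained in an older theorem of Richter, which we shall use.

\begin{theorem}\label{thmR}\cite{RIC}
Let $W$ be a finite dimensional space of real integrable functions on a measure space $(X,\sigma)$. Then some positive measure on $X$ consisting of at most $\dim W$ point masses agrees with $\sigma$ on $W$. In particular, $M_n(\mu)\le N_{n,d;\mu}$ whenever $\Pol_n\subseteq L^1(\mu)$.
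\end{theorem}

One further node can be saved when the support is path-connected (see \cite{DS}, \cite[Section 4]{DK}). In the plane, Riener and Schweighofer \cite{RS} obtained $M^*_{2k-1}(\mu)\le\frac32k(k-1)+1$. This is asymptotic to $\frac34N_{2k-1,2}$, but the nodes may leave the support. Smaller rules are known for particular measures with product structure or symmetry. For general domains and weights in dimension $d\ge2$, however, we know of no earlier estimate of $M_n(\mu)$ that improves on Theorem \ref{thmR} by a constant factor. Our main result is such an estimate.

\begin{theorem}\label{main}(Improved Tchakaloff Theorem)
There are constants $c_d$ $(d\ge2)$, satisfying
\begin{equation}\label{cd}
c_2\le\frac12,\qquad c_d\le\frac{35}{36}\ \text{ for all }d,\qquad\limsup_{d\to\infty}d\,c_d\le25,
\end{equation}
with the following property. Let $K\subseteq\R^d$ be a compact semialgebraic (or subanalytic) set which is the closure of its interior. Let $\mu$ be a finite positive Borel measure with support $K$, whose absolutely continuous part has a density that is positive and lower semicontinuous at almost every point of $K$. Then
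\[
M_n(\mu)\le(c_d+o(1))\,N_{n,d}\qquad(n\to\infty).
\]
\end{theorem}

\begin{remark}
The set $K$ need not be convex or connected, and the singular part of $\mu$ is arbitrary. The order $1/d$ cannot be improved on any $K$, by the usual count of parameters (cf.\ \cite{DS}). Indeed, the moment vectors of measures with fewer than $N_{n,d}/(d+1)$ atoms form a semialgebraic set of dimension less than $N_{n,d}$, which is nowhere dense. The map sending $w\in C(K)$ to the moment vector of $w\,dx$ is linear and onto, hence open. By Baire's theorem, a generic positive $w\in C(K)$ satisfies $M^*_n(w\,dx)\ge N_{n,d}/(d+1)$ for every $n$.
\end{remark}

Theorem \ref{main} assumes more than Theorem \ref{thmCF} does. Whether this is necessary is a question about the Truncated Multivariable Moment Problem (TMMP). The \textit{Carath\'eodory number} $\mathcal C_{n,d}:=\max_\mu M_n^*(\mu)$ is the least number of atoms sufficient to represent every moment sequence of degree $n$. The best lower estimate known to us for $d\ge3$ is that of di Dio and Kummer \cite[Section 5]{DK},
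\[
\mathcal C_{2k,d}\ge N_{2k,d}-d\,N_{k,d}+\tbinom d2 .
\]
It shows that Theorem \ref{thmR} is nearly sharp when $d\to\infty$. For fixed $d$ and growing degree it gives the proportion $1-d2^{-d}$, which is $5/8$ when $d=3$. Our second result determines the true proportion.

\begin{theorem}\label{sharp}
Let $d\ge3$. There is a constant $C_d$ such that the following hold.
\begin{enumerate}
\item[(i)] For each $n\ge2$ and each compact $K\subseteq\R^d$ with interior points, some measure $\mu$ with a smooth positive density on $K$ satisfies
\[
M_n^*(\mu)\ge N_{n,d}-C_d\,n^{d-1}\log n .
\]
In particular, $\mathcal C_{n,d}/N_{n,d}\to1$ as $n\to\infty$.
\item[(ii)] There is a single measure $\mu$, with a smooth positive density on $\R^d$ and with moments of all orders, such that $M_n(\mu)\ge N_{n,d}-C_d\,n^{d-1/2}$ for all $n\ge1$.
\end{enumerate}
\end{theorem}

\begin{remark}
Thus, for $d\ge3$, the term $o(1)$ in Theorem \ref{main} must depend on $\mu$, and compactness cannot be omitted. Curto and Fialkow suggested that their estimate might be sharp for non-compact supports \cite[Remark 1.5]{CF}. Theorem \ref{thmR} rules this out in the literal sense, while part (ii) confirms it asymptotically. Theorem \ref{sharp} fails for $d=1$, by Gaussian quadrature, and for $d=2$, by \cite{RS}.
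\end{remark}

We do not claim that the numerical values in \eqref{cd} are optimal, and we leave the following question open.

\begin{question}
Does Theorem \ref{main} hold with $1/(d+1)$ in place of $c_d$?
\end{question}

The convexity arguments behind Theorems \ref{thmCF} and \ref{thmR} use one parameter per node, namely its weight. We use the positions as well. In Section \ref{sec2} we start from a lattice rule on the torus (cf.\ \cite{SK}), move its nodes slightly, and apply Theorem \ref{thmR} only to the conditions that these motions cannot meet. In Section \ref{sec3} we transplant such rules to small cubes in $K$, count the nodes by an inequality of Baran \cite{BAR}, and obtain exactness from Brouwer's theorem. Topological arguments were used to produce spherical designs in \cite{BRV}, and $L^1$ duality was used to produce positive weights in \cite{MNW}. The closest work in spirit is that of Huang \cite{HUA}. On symmetric convex bodies, it identifies $\Pol_n$ locally with a Paley--Wiener space, assembles local sampling sets into global ones, and derives lower bounds for the size of exact rules. We do not use its results. In Section \ref{sec4} we prove Theorem \ref{sharp}. As in \cite{DS}, \cite{DK} and \cite{RS}, the obstruction comes from the zeros of a nonnegative polynomial. In place of a sum of squares we use a form of Choi and Lam \cite{CL}, together with an elementary variant of Viro's patchworking (which was applied to zeros of nonnegative polynomials in the plane in \cite{BDIM}).

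Throughout, $|A|$ is the Lebesgue measure of a set $A$, and $\|\cdot\|_A$ is the supremum norm on $A$. A \textit{body} is a compact convex set $B=-B$ with nonempty interior.

\section{Lattices and finitely atomic measures on the torus}\label{sec2}

For a finite set $Y\subseteq\R^d$, let $\rk Y$ be the largest size of an affinely independent subset, and let $\nul Y:=\card Y-\rk Y$. Note that $\nul Y$ is monotone under inclusion. For a body $B$ and a lattice $\Gamma$, set
\[
\kappa(B,\Gamma):=\det\Gamma+\int_{\R^d/\Gamma}\nul\bigl(B\cap(\xi+\Gamma)\bigr)\,d\xi .
\]
The first term will count the nodes of a lattice rule, and the second will count the additional nodes. The constant in Theorem \ref{main} is
\[
c_d:=\sup_B\ \inf\bigl\{\kappa(B,\Gamma)/|B|:\ \Gamma\cap B=\{0\}\bigr\}.
\]
The quotient is unchanged when an invertible linear map is applied to both $B$ and $\Gamma$.

\begin{proposition}\label{lattice}
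The constants $c_d$ satisfy \eqref{cd}.
\end{proposition}

For large $d$, the proof adapts the method of Rogers \cite{ROG} and Schmidt \cite{SCH} for improving the Minkowski--Hlawka theorem.

\begin{proof}
\textit{The case $d=2$.} Let $\|\cdot\|$ be the norm with unit ball $B':=(1+\delta)B$. By continuity there are $u,v$ with $\|u\|=\|v\|=\|u-v\|=1$. Put $\Gamma:=\Z u+\Z v$. Each nonzero point of $\Gamma$ has the form $iu'+jv'$, where $i\ge j\ge0$, $i\ge1$, and $u',v'$ are adjacent vertices of the hexagon $\pm u,\pm v,\pm(u-v)$. Its norm is $\|(i+j)u'-j(u'-v')\|\ge i$. Hence $\Gamma\cap B=\{0\}$, and $|B'|\le4\det\Gamma$ by Minkowski's theorem. The plane is tiled by lattice triangles with sides of norm one, so $\rk(B'\cap(\xi+\Gamma))=3$ for all $\xi$. Therefore
\[
\kappa(B,\Gamma)\le\kappa(B',\Gamma)=|B'|-2\det\Gamma\le|B'|/2 .
\]
Letting $\delta\to0$ gives $c_2\le1/2$.

\smallskip
\textit{Random lattices.} Let $d\ge3$, and fix $B$ and a number $V>0$. Let $q$ be a prime tending to infinity, let $B_q$ be the dilate of $B$ with volume $Vq$, and put $S:=(B_q+[-1,1]^d)\cap\Z^d$. Then $\card S=(V+o(1))q$. Choose $a\in\mathbb F_q^d$ and $b\in\mathbb F_q$ uniformly and independently, and define
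\[
\Gamma:=\{z\in\Z^d:a\cdot z\equiv0\},\qquad Y:=\{z\in S:a\cdot z\equiv b\}.
\]
Let $A$ be the event that $\Gamma\cap S=\{0\}$. On $A$ we have $\det\Gamma=q$. The cosets of $\Gamma$ in $\R^d$ are then the sets $u+\{z:a\cdot z\equiv b\}$ with $u\in[0,1)^d$, and such a set meets $B_q$ inside $u+Y$. Consequently
\begin{equation}\label{mean}
\inf_{\Gamma'\cap B=\{0\}}\frac{\kappa(B,\Gamma')}{|B|}\le\frac{1+\mathbb E[\nul Y\mid A]}{V}.
\end{equation}

We record two facts. First, on $A$, distinct points $z,z'\in Y$ cannot be congruent modulo $j\Gamma$ for any $j\ge2$, since $(z-z')/j$ would lie in $\Gamma\cap S$. So $Y$ has no three collinear points, and $\card Y\le2^d$. Second, minors of order at most $d-1$ formed from vectors in $S-S$ are $O(q^{(d-1)/d})$, so for large $q$ they vanish modulo $q$ only if they vanish. Thus $k\le d-1$ linearly independent points of $S$ all lie in $\Gamma$ with probability $q^{-k}$, and $k\le d$ affinely independent points of $S$ all lie in $Y$ with probability $q^{-k}$.

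Take $V=4/3$. A union bound over the pairs $\pm z$ gives $\mathbb P(A)\ge1/3-o(1)$. On $A$ we have $\nul Y\le(\card Y-3)_+\le\frac14\binom{\card Y}{3}$, and the expected number of noncollinear triples in $Y$ is at most $V^3/6+o(1)$. Hence $\mathbb E[\nul Y\mid A]\le8/27+o(1)$, and \eqref{mean} gives $c_d\le35/36$.

\smallskip
\textit{Counting circuits.} Now let $d$ be large. Put $V:=d/25$ and $\vartheta:=(3/4)^{d/2}$, and let $m$ be an odd integer in $[d/2-2,d/2]$. A \textit{linear} (or \textit{affine}) \textit{circuit} is a minimal linearly (or affinely) dependent set. We claim that, for $3\le k\le m$ and large $q$, the number of $k$-element circuits of either kind in $S$ is at most
\begin{equation}\label{circ}
q^{k-1}(2V)^k\vartheta/k!.
\end{equation}
An ordered circuit satisfies $\sum c_iz_i=0$ for a primitive $c\in(\Z\setminus\{0\})^k$, with $\sum c_i=0$ in the affine case. The lattice $c^\perp\cap\Z^k$ has covolume $\|c\|_2$. So for fixed $c$ the number of solutions in $S^k$ is $(\omega_c+o(1))(Vq)^{k-1}$, where $\omega_c$ is the density at $0$ of $\sum c_iU_i$, and the $U_i$ are independent and uniform on the dilate of $B$ with volume one. Clearly $\omega_c\le\|c\|_\infty^{-d}$. If all $c_i=\pm1$, then $\omega_c\le\vartheta$, by the sharp Young inequality $\|f*f*f\|_\infty\le\vartheta\|f\|_{3/2}^3$ \cite{BEC}. Hence
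\[
\sum_c\omega_c\le2^k\vartheta+\sum_{j\ge2}(2j)^kj^{-d}\le2^{k+1}\vartheta .
\]
To justify summing the limits over $c$, consider the $d$ rows of the matrix $(z_1,\dots,z_k)$ of a circuit. They lie in $c^\perp\cap\Z^k$, have length $O(q^{1/d})$, and span $c^\perp$ (together with $(1,\dots,1)$ in the affine case). A ball of radius $\rho$ about $0$ that contains $k-1$ independent vectors of this lattice contains $O(\rho^{k-1}/\|c\|_2)$ of its points. So there are $O(q^{k-1}\|c\|_2^{-d})$ circuits with relation $c$, uniformly in $c$, and this bound is summable because $k<d$. Since $V>2$, dominated convergence gives \eqref{circ}.

If $\rk Y<m$, then $\nul Y$ is at most the number of affine circuits in $Y$, and these have between $3$ and $m$ elements. Otherwise $Y$ contains $m$ affinely independent points. Thus, for large $d$ and then large $q$,
\begin{equation}\label{nulest}
\mathbb E[1_A\nul Y]\le e^{2V}\vartheta+2^dV^m/m!+o(1)\le e^{-0.06d}.
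\end{equation}

\smallskip
\textit{The probability of $A$.} Let $S'$ contain one vector from each pair $\pm z$ of primitive vectors in $S$. Put $v:=q^{-1}\card S'\le V/2+o(1)$ and $Z:=S'\cap\Gamma$. For large $q$, the event $A$ occurs exactly when $Z$ is empty. Let $I_k$ be the number of linearly independent $k$-subsets of $Z$. Let $J$ be the number of subsets of $Z$ of size at most $m$ whose linear rank is one less than their size. Then
\[
1_A\ge\sum_{k=0}^m(-1)^kI_k-J .
\]
Indeed, if $z_0\in Z$, adding or deleting $z_0$ pairs off the independent sets with opposite signs. An unpaired set $F$ of even size has at most $m-1$ elements, and $F\cup\{z_0\}$ is counted by $J$.

Linear circuits in $S'$ have at least three elements. So \eqref{circ} gives $\mathbb EI_k=v^k/k!+o(1)$. A set counted by $J$ consists of a circuit and some further points of $S'$, so \eqref{circ} also gives $\mathbb EJ\le e^{2V+v}\vartheta$. For large $d$ and then large $q$, it follows that
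\[
\mathbb P(A)\ge e^{-v}-\frac{v^{m+1}}{(m+1)!}-e^{2V+v}\vartheta-o(1)\ge\tfrac12e^{-0.02d}.
\]
The threshold for $d$ does not depend on $B$. By \eqref{mean} and \eqref{nulest}, $c_d\le25(1+2e^{-0.04d})/d$.
\end{proof}

We need a version of Theorem \ref{thmR} with parameters. Let $\Delta$ denote the simplex of all $t\in\R^r$ with $t_j\ge0$ and $\sum t_j=1$, where $r$ is arbitrary.

\begin{lemma}\label{select}
Let $\sigma_1,\dots,\sigma_r$ be finite positive Borel measures on a compact metric space $X$, and let $W\ni1$ be a finite dimensional space of bounded real Borel functions on $X$. There are positive measures $\sigma'_t$ $(t\in\Delta)$ on a fixed finite subset of $X$, with weights continuous in $t$, such that $\sigma_t'$ has at most $\dim W$ atoms and agrees with $\sum t_j\sigma_j$ on $W$.
\end{lemma}

\begin{proof}
By Theorem \ref{thmR}, the functionals defined by the $\sigma_j$ lie in a cone in $W^*$ generated by finitely many point evaluations. The cone is pointed since $1\in W$, so it can be triangulated into simplicial cones spanned by some of these evaluations. The coordinates of a functional in this triangulation are continuous, and at most $\dim W$ of them are nonzero.
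\end{proof}

Let $\T^d:=\R^d/\Z^d$ and $e_\xi(x):=e^{2\pi i\xi\cdot x}$. Given a body $B$, let $\mathcal T_R$ be the space of real trigonometric polynomials with frequencies in $RB\cap\Z^d$.

\begin{proposition}\label{torus}
Let $\Gamma\subseteq\mathbb Q^d$ be a lattice with $\Gamma\cap B=\{0\}$, and let $\eps>0$. There exist $\eta\in(0,\frac12]$ and an integer $R_0\ge1$ such that the following holds for all positive multiples $R$ of $R_0$. Let $\mu\ge dx$ be a measure on $\T^d$ of mass at most $1+\eta$. Let $g_t=\sum t_jg_j$ $(t\in\Delta)$, where the $g_j$ are real Borel functions with $|g_j|\le\eta$. Then there is a weak-$*$ continuous family of positive measures $\nu_t$, each consisting of at most $(\kappa(B,\Gamma)+\eps)R^d$ atoms, such that
\begin{equation}\label{torusest}
\Bigl|\int f\,d\nu_t-\int f\,(1+g_t)\,d\mu\Bigr|\le\frac\eta4\int|f|\,dx\qquad(f\in\mathcal T_R).
\end{equation}
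\end{proposition}

\begin{proof}
Write $\kappa:=\kappa(B,\Gamma)$. Constants $C,C_1$ may depend on $B,\Gamma,\eps$, but not on $R$, $\eta$, $\mu$ or the $g_j$. Fix an integer $L$ with $L^{-d}\le\eps$, and let $R_0$ be a large multiple of $L$ with $R_0\Gamma\subseteq\Z^d$. The group
\[
\Lambda:=\{\lambda\in\T^d:e_\xi(\lambda)=1\text{ for all }\xi\in R\Gamma\}
\]
has $M:=R^d\det\Gamma$ points, at mutual distances at least $1/(CR)$. The mean of $e_\xi$ over $\Lambda$ is $1$ if $\xi\in R\Gamma$ and $0$ otherwise. In particular,
\begin{equation}\label{latrule}
M^{-1}\sum_{\lambda\in\Lambda}f(\lambda)=\int f\,dx\qquad(f\in\mathcal T_R).
\end{equation}

\textit{Step 1: partial recovery from values and gradients on $\Lambda$.} Let $\Omega=-\Omega$ be an open fundamental parallelepiped of $\Gamma$. The sets $J(u):=\{\gamma\in\Gamma:u+\gamma\in B\}$ have bounded size and are locally constant in $u$ off a closed null set. Choose finitely many disjoint open cubes $O_l\subseteq\Omega$ on which $J$ is constant, compact cubes $O_l'\subseteq O_l$, and a maximal affinely independent subset $I_l$ of the value of $J$ on $O_l$. We make these choices in opposite pairs, and let the $O'_l$ fill so much of $\Omega$ that the symmetric set $U:=\bigcup_l(O_l'+I_l)\subseteq B$ satisfies
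\[
|B\setminus U|\le\kappa-\det\Gamma+\eps .
\]
Take $\theta_l\in C_c^\infty(O_l)$ equal to $1$ on $O'_l$. For $\gamma\in I_l$, take an affine function $h_{l,\gamma}$ equal to $1$ at $\gamma$ and to $0$ on the rest of $I_l$. Define a linear operator $\Pi$ on trigonometric polynomials by
\[
\Pi e_\zeta:=\sum_{\xi\in\zeta+R\Gamma}\Bigl(\sum_l\sum_{\gamma\in I_l}\theta_l\bigl(\tfrac\xi R-\gamma\bigr)\,h_{l,\gamma}\bigl(\gamma+\tfrac{\zeta-\xi}R\bigr)\Bigr)e_\xi .
\]
If $\zeta/R=u+\gamma_0$ with $u\in O_l'$ and $\gamma_0\in I_l$, this sum is $\sum_{\gamma\in I_l}h_{l,\gamma}(\gamma_0)e_{R(u+\gamma)}=e_\zeta$. So $\Pi$ fixes all frequencies in $RU$. As $U=-U$ and $R_0$ is large, the real space $W_0:=\{f-\operatorname{Re}\Pi f:f\in\mathcal T_R\}$ satisfies
\[
\dim W_0\le\card\bigl(\Z^d\cap R(B\setminus U)\bigr)\le(\kappa-\det\Gamma+2\eps)R^d .
\]

Since each $h_{l,\gamma}$ is affine, the coefficient in parentheses has the form $a_0(\xi/R)+\sum_{j=1}^da_j(\xi/R)\,2\pi i\zeta_j/R$, with $a_j\in C_c^\infty(\R^d)$ independent of $R$. Put $D_0f:=f$ and $D_jf:=R^{-1}\partial_jf$ for $j\ge1$, and let $\varphi_j:=M^{-1}\operatorname{Re}\sum_{\xi\in\Z^d}a_j(\xi/R)e_\xi$. Averaging characters over $\Lambda$ gives, for real $f$,
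\begin{equation}\label{jets}
\operatorname{Re}\Pi f(x)=\sum_{\lambda\in\Lambda}\sum_{j=0}^dD_jf(\lambda)\,\varphi_j(x-\lambda).
\end{equation}
By Poisson summation, $|\varphi_j(x)|\le C(1+R|x|)^{-d-1}$, where $|x|$ is the distance to $0$ in $\T^d$.

\smallskip
\textit{Step 2: the additional nodes.} Put
\[
\sigma_t:=(1+g_t)\mu-(1-\eta)\,dx,\qquad\sigma^+:=(1+\eta)\mu-(1-\eta)\,dx .
\]
Then $0\le\sigma_t\le\sigma^+$ and $\sigma^+(\T^d)\le4\eta$. Partition $\T^d$ into cubes $Q$ of side $L/R$, and set
\[
m_\lambda:=\sum_Q\sigma^+(Q)\max_j\|\varphi_j(\cdot-\lambda)\|_Q .
\]
The decay of the $\varphi_j$ gives $\sum_\lambda m_\lambda\le C_1\eta$. Call $\lambda$ \textit{heavy} if $m_\lambda>C_1\eta/(\eps R^d)$; there are at most $\eps R^d$ heavy points. Let $W$ be spanned by $W_0$, the indicators of the cubes $Q$, and the functions $\varphi_j(\cdot-\lambda)$ with $\lambda$ heavy. Apply Lemma \ref{select} to $\sigma_t$ and $W$ to obtain $\sigma_t'$, and put
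\[
b_{\lambda,j}:=\int\varphi_j(x-\lambda)\,d(\sigma_t-\sigma'_t)(x).
\]
These numbers are continuous in $t$ and vanish for heavy $\lambda$. For the other $\lambda$, the equalities $\sigma'_t(Q)=\sigma_t(Q)$ give $|b_{\lambda,j}|\le2m_\lambda\le C\eta/M$. Since $\sigma_t-\sigma_t'$ annihilates $W_0$, \eqref{latrule} and \eqref{jets} yield, for $f\in\mathcal T_R$,
\begin{equation}\label{linear}
\int f(1+g_t)\,d\mu=\int f\,d\sigma'_t+\sum_\lambda\Bigl(\rho_\lambda f(\lambda)+\sum_{j=1}^db_{\lambda,j}D_jf(\lambda)\Bigr),
\end{equation}
where $\rho_\lambda:=(1-\eta)/M+b_{\lambda,0}$.

\smallskip
\textit{Step 3: moving the lattice nodes.} For small $\eta$ we have $1/(4M)\le\rho_\lambda\le2/M$, and the points $x_\lambda:=\lambda+(R\rho_\lambda)^{-1}(b_{\lambda,1},\dots,b_{\lambda,d})$ satisfy $|x_\lambda-\lambda|\le C\eta/R\le1/R$. Define
\[
\nu_t:=\sigma'_t+\sum_\lambda\rho_\lambda\delta_{x_\lambda}.
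\]
By \eqref{linear} and Taylor's formula, the left side of \eqref{torusest} is at most
\[
C\eta^2R^{-d-2}\sum_\lambda\ \sup_{|x-\lambda|\le1/R}|\nabla^2f(x)|\le C\eta^2\int|f|\,dx .
\]
For the last inequality, write $f=f*\Psi$ with $\Psi=\sum a(\xi/R)e_\xi$, where $a\in C_c^\infty(\R^d)$ equals $1$ on $B$, and use $|\nabla^2\Psi(x)|\le CR^{d+2}(1+R|x|)^{-d-1}$. Choosing $\eta$ with $C\eta\le1/4$ proves \eqref{torusest}. The number of atoms is at most $M+\dim W\le(\kappa+(d+4)\eps)R^d$, and it remains to rename $\eps$.
\end{proof}

\section{A fixed point proof of the improved Tchakaloff Theorem}\label{sec3}

In this section we prove Theorem \ref{main}. Let $K$ and $\mu$ be as in its statement, and let $w$ be the density. Since $K$ is subanalytic, $|\partial K|=0$. We first show that a small part of $K$ requires few nodes, and that $\mu$ satisfies an inequality of the familiar Bernstein--Markov type.

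\begin{lemma}\label{small}
\begin{enumerate}
\item[(i)] For each $\eps>0$ there is $\delta>0$ with the following property. If $E\subseteq K$ is compact and $|E|<\delta$, then there is $c>0$ such that, for all large $n$, some space $W_n\ni1$ of bounded Borel functions on $E$ satisfies $\dim W_n\le\eps n^d$ and
\[
\inf_{f\in W_n}\|p-f\|_E\le e^{-cn}\|p\|_K\qquad(p\in\Pol_n).
\]
\item[(ii)] For each $c>0$ and all large $n$, we have $\|p\|_K\le e^{cn}\int|p|\,d\mu$ for $p\in\Pol_n$.
\end{enumerate}
\end{lemma}

\begin{proof}
By the uniformization theorem \cite[Theorem 0.1]{BM}, a compact subanalytic set is the image of a compact real analytic manifold of the same dimension under a real analytic map. Cover the manifold by finitely many closed coordinate cubes and parametrize each by cosines. Discard the pieces whose images are null; the remaining images still cover $K$, because their union is closed and dense in $K$. We obtain a finite disjoint union $X$ of copies of $\T^d$ and a real analytic surjection $\phi:X\to K$ whose Jacobian is nonzero almost everywhere. Hence $\phi_*(dx)\ll dx|_K\ll\mu$.

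Let $p\in\Pol_n$ with $\|p\|_K=1$, and put $F:=p\circ\phi$. Since $K$ contains a cube, $|p|\le e^{O(n)}$ on each bounded subset of $\mathbb C^d$. So $F$ is holomorphic and bounded by $e^{O(n)}$ on a fixed tube $|\operatorname{Im}z|\le\rho$. By the three lines theorem, $|F(z)|\le e^{An|\operatorname{Im}z|}$ there, with $A$ depending only on $\phi$. Partition $X$ into cubes of small side $s$, and put $k:=\lceil32Ad^{3/2}ns\rceil$. On the complex ball of radius $16d^{3/2}s$ about the center of a cube $Q$, we have $|F|\le e^{k/2}$. By Cauchy's estimates on lines through the center, the Taylor polynomial $F_Q$ of degree $k$ satisfies
\begin{equation}\label{taylor}
\|F-F_Q\|_Q\le e^{k/2}\sum_{j>k}(16d)^{-j}\le(9d)^{-k}.
\end{equation}

(i) Given $\delta'>0$, choose $\delta$ so that $|E|<\delta$ implies $|\phi^{-1}(E)|<\delta'$. The set $\phi^{-1}(E)$ is compact, so for small $s$ it meets at most $2\delta's^{-d}$ cubes. For large $n$, the piecewise polynomials of degree $k$ on these cubes form a space of dimension at most $3\delta'(32Ad^{3/2})^dn^d$. This is at most $\eps n^d$ if $\delta'$ is small. Compose these functions with a Borel section of $\phi$ over $E$, and use \eqref{taylor}.

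(ii) The Remez inequality of Brudnyi and Ganzburg \cite{BG} states that $\|P\|_Q\le(4d|Q|/|G|)^k\|P\|_G$ for $P\in\Pol_k$ and measurable $G\subseteq Q$. Take $Q$ with $\|F\|_Q=1$, so that $\|F_Q\|_Q\ge1/2$. Then $|F_Q|\ge\frac14(8d)^{-k}$ on at least half of $Q$, and there $|F|\ge(9d)^{-k}$ for large $n$, by \eqref{taylor}. Since $\phi_*(dx)\ll\mu$, the set $\{|p|\ge(9d)^{-k}\}$ has $\mu$-measure at least some $\beta(s)>0$, independent of $p$ and $n$. Thus $\int|p|\,d\mu\ge\beta(s)(9d)^{-k}$, and (ii) follows on taking $s$ small.
\end{proof}

Next we describe polynomials in the interior of $K$. Let $H\subseteq\Int K$ be a finite union of closed cubes. For $x\in\Int H$, let $B_x$ be the closed convex hull of
\[
\Bigl\{\frac{\nabla q(x)}{2\pi m}:\ m\ge1,\ q\in\Pol_m,\ \|q\|_H\le1\Bigr\}.
\]
By Bernstein's inequality, $B_x$ is a body. The function $x\mapsto|B_x|$ is lower semicontinuous, being the supremum of the volumes obtained from finitely many $q$. We rely on the following result of Baran.

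\begin{proposition}\label{baran}(\cite{BAR}; see also \cite[Theorem E]{REV})
The complex equilibrium measure of $H$, which has total mass $(2\pi)^d$, has a density on $\Int H$ which at almost every $x$ is at least $d!$ times the volume of the convex hull of the vectors
\[
\frac{\nabla q(x)}{m\,(\|q\|_H^2-q(x)^2)^{1/2}}\qquad(m\ge1,\ q\in\Pol_m,\ |q(x)|<\|q\|_H).
\]
\end{proposition}

The closure of this convex hull contains $2\pi B_x$. Therefore
\begin{equation}\label{volume}
\int_{\Int H}|B_x|\,dx\le\frac1{d!}.
\end{equation}
The next result says that near $x$ a polynomial of degree $n$ has essentially no frequencies outside $nB_x$ (compare \cite{HUA} for symmetric convex bodies).

\begin{proposition}\label{local}
Let $x\in\Int H$, and let $B$ be a body with $B_x\subseteq\Int B$. Let $Q$ be a sufficiently small closed cube centered at $x$, of side $s$, and let $Q'\subseteq\Int Q$ be compact. Then there is $c>0$ such that, for all large $n$, some $\chi\in C_c^\infty(\Int Q)$ with $1_{Q'}\le\chi\le1$ has the following property. For every $p\in\Pol_n$ there is a real trigonometric polynomial $f$, with frequencies in $nB\cap s^{-1}\Z^d$, such that
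\[
\|\chi p-f\|_Q\le e^{-cn}\|p\|_K .
\]
\end{proposition}

\begin{proof}
Let $h$ and $h_B$ be the support functions of $2\pi B_x$ and $2\pi B$. Choose $\beta>0$ with $h(y)+3\beta\le h_B(y)$ for all unit vectors $y$. Choose $r>0$ so that the closed $3r$-neighborhood of $H$ lies in $K$, and let $H'$ be its closed $2r$-neighborhood. Assume that $Q$ lies within distance $r$ of $x$ and that $\|p\|_K=1$. Applying the definition of $B_x$ to translates of $q$, we get
\begin{equation}\label{bern}
|\partial_yq(z)|\le m\,h(y)\|q\|_{H'}\qquad(q\in\Pol_m,\ |z-x|\le2r).
\end{equation}
A univariate polynomial of degree $n$ bounded by $1$ on $[-r,r]$ is bounded by $e^{n|\zeta|/r}$ at $\zeta\in\mathbb C$. Cauchy's estimate on the circle of radius $kr/n$ therefore gives
\begin{equation}\label{crude}
\|\partial_y^kp\|_{H'}\le(en/r)^k .
\end{equation}

Fix $u\in Q$ and put $\psi(z):=1-|z-u|^2/(2\operatorname{diam}(K)^2)$, so that $\frac12\le\psi\le1$ on $K$. Let $m:=\lfloor\alpha n\rfloor$ and $a_k:=\|\psi^m\partial_y^kp\|_{H'}$. Where $|z-x|\le2r$, the product rule and \eqref{bern} give
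\[
|\psi^m\partial_y^{k+1}p|\le\bigl((n+2m)h(y)+Cm\bigr)a_k\le n(h(y)+\beta)a_k,
\]
once $\alpha>0$ is fixed small enough. On the rest of $H'$ we have $|z-u|\ge r$, so $\psi^m\le e^{-\alpha'n}$ for some $\alpha'>0$. There \eqref{crude} gives $|\psi^m\partial_y^{k+1}p|\le(\beta n)^{k+1}$ as long as $k+1\le\alpha''n$, for some $\alpha''>0$. All these constants are uniform in $u$ and $y$. By induction, and since $\psi(u)=1$,
\begin{equation}\label{fine}
|\partial_y^kp(u)|\le a_k\le\bigl(n(h(y)+\beta)\bigr)^k\qquad(u\in Q,\ 0\le k\le\alpha''n).
\end{equation}

We now use a standard cutoff of Ehrenpreis type. Let $\chi$ be the indicator of a fixed small neighborhood of $Q'$, convolved $k$ times with a mollifier whose radius is a small constant times $1/k$. Then $\chi\in C_c^\infty(\Int Q)$, $1_{Q'}\le\chi\le1$, and $|\partial_y^j\chi|\le(Ck)^j$ for $j\le k$. Take $k:=\lfloor n\min(\alpha'',\beta/C)\rfloor$. Leibniz's rule and \eqref{fine} give $|\partial_y^k(\chi p)|\le(n(h(y)+2\beta))^k$.

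Let $\|\cdot\|_B$ now denote the norm with unit ball $B$. For $\xi\ne0$ there is a unit vector $y$ with $2\pi\xi\cdot y=\|\xi\|_Bh_B(y)$. Integrating by parts $k$ times in this direction, we see that the Fourier coefficient of $\chi p$ on $Q$ at $\xi\in s^{-1}\Z^d$ is at most $(\theta n/\|\xi\|_B)^k$ in modulus, where
\[
\theta:=\max_{|y|=1}\frac{h(y)+2\beta}{h(y)+3\beta}<1 .
\]
The sum of these bounds over $\|\xi\|_B>n$ is $O(n^d\theta^k)$. So we may take for $f$ the partial Fourier sum over $nB$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The estimates \eqref{cd} are given by Proposition \ref{lattice}. Fix $\eps>0$, take $\delta$ from Lemma \ref{small}(i), and choose $H$ with $|K\setminus H|<\delta$.

\smallskip
\textit{Choice of cubes.} At almost every $x\in\Int H$, the density $w$ is positive and lower semicontinuous, and $\mu(Q)/|Q|\to w(x)<\infty$ as cubes $Q$ centered at $x$ shrink. For such $x$ there are a body $B$ and a lattice $\Gamma\subseteq\mathbb Q^d$ with
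\[
B_x\subseteq\Int B,\qquad\Gamma\cap B=\{0\},\qquad\kappa(B,\Gamma)\le c_d|B_x|+\eps .
\]
To find them, apply the definition of $c_d$ to a slight dilate of $B_x$, and then make the lattice rational by a linear map close to the identity. Let $\eta$ and $R_0$ be given by Proposition \ref{torus}, and put $w_x:=(1+\eta)^{-1/2}w(x)$. Every sufficiently small closed cube $Q\subseteq\Int H$ centered at $x$ satisfies the conclusion of Proposition \ref{local}, as well as
\[
\mu\ge w_x\,dx\text{ on }Q,\qquad\mu(Q)\le(1+\eta)w_x|Q|,\qquad|B_x|\le|B_u|+\eps\quad(u\in Q).
\]
By Vitali's covering theorem there are finitely many disjoint such cubes $Q_i$, with centers $x_i$ and rational sides $s_i$, and smaller concentric closed cubes $Q_i'$, such that $E:=K\setminus\bigcup\Int Q'_i$ has measure less than $\delta$. We attach the index $i$ to the data belonging to $x_i$. None of these choices depends on $n$.

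There is an integer $n_0$ such that $ns_i$ is a multiple of $R_{0,i}$ for all $i$ whenever $n_0$ divides $n$. Since $M_n(\mu)$ is nondecreasing and $N_{n,d}\sim n^d/d!$, it suffices to treat large multiples $n$ of $n_0$. Let $\chi_i$ be the cutoffs from Proposition \ref{local}.

\smallskip
\textit{A family of approximate rules.} Let $\eta(\cdot)$ equal $\eta_i$ on $Q_i$ and $\frac12$ elsewhere. Give $\Pol_n$ the norm $\|p\|_*:=\int|p|\,\eta\,d\mu$, and let $D$ be the closed unit ball of the dual space. Choose $\ell_1,\dots,\ell_r\in D$ whose convex hull contains $\frac12D$. By the Hahn--Banach theorem, $\ell_j(p)=\int pg_j\,d\mu$ for Borel functions $g_j$ with $|g_j|\le\eta(\cdot)$. Put $g_t:=\sum t_jg_j$ for $t\in\Delta$.

Identify $Q_i$, made half-open, with $\T^d$. Apply Proposition \ref{torus} with $R=ns_i$ to $\mu/(w_{x_i}|Q_i|)$, and undo the normalization. We obtain measures $\nu_{i,t}$ on $Q_i$ with at most $(c_d|B_{x_i}|+2\eps)|Q_i|n^d$ atoms. Taking $f=1$ in \eqref{torusest} shows that their masses are bounded independently of $n$. Approximate $\chi_ip$ by Proposition \ref{local}, and use \eqref{torusest} together with $w_{x_i}\,dx\le\mu$. This gives, for $p\in\Pol_n$,
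\[
\Bigl|\int\chi_ip\,d\nu_{i,t}-\int\chi_ip\,(1+g_t)\,d\mu\Bigr|\le\frac{\eta_i}4\int_{Q_i}|p|\,d\mu+Ce^{-cn}\|p\|_K .
\]
The remaining measure $(1-\sum\chi_i)(1+g_t)\mu$ is positive and is carried by $E$. Apply Lemma \ref{select} to it, with the space $W_n$ of Lemma \ref{small}(i). We obtain measures $\sigma_t'$ on $E$, with the same mass and at most $\eps n^d$ atoms, which reproduce its integral of $p$ to within $Ce^{-cn}\|p\|_K$. Here $C$ and $c>0$ do not depend on $n$, $t$ or the $g_j$.

The measure $\nu_t:=\sigma_t'+\sum_i\chi_i\nu_{i,t}$ is positive, finitely atomic and supported in $K$. Its moments are continuous in $t$, because $\chi_ip$ is continuous on the $i$-th torus. Adding the estimates and using Lemma \ref{small}(ii), we find that for large $n$
\begin{equation}\label{half}
\Bigl|\int p\,(1+g_t)\,d\mu-\int p\,d\nu_t\Bigr|\le\tfrac12\|p\|_*\qquad(p\in\Pol_n,\ t\in\Delta).
\end{equation}

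\smallskip
\textit{Exactness.} A triangulation of the convex hull of the $\ell_j$ provides a continuous map $t:\frac12D\to\Delta$ with $\sum t_j(\ell)\ell_j=\ell$. Define
\[
\Phi(\ell)(p):=\ell(p)+\int p\,d\mu-\int p\,d\nu_{t(\ell)}\qquad(p\in\Pol_n).
\]
By \eqref{half}, $\Phi$ maps $\frac12D$ continuously into itself. Brouwer's theorem gives a fixed point $\ell$, and then $\nu_{t(\ell)}$ satisfies \eqref{rule}. By \eqref{volume} and $c_d\le1$, its size is at most
\[
\eps n^d+\sum_i(c_d|B_{x_i}|+2\eps)|Q_i|\,n^d\le\Bigl(\frac{c_d}{d!}+\eps+3\eps|K|\Bigr)n^d .
\]
As $\eps$ was arbitrary, the theorem follows.
\end{proof}

\section{Representing measures with many atoms in TMMP}\label{sec4}

Let $d\ge3$ and $\R^d_*:=(\R\setminus\{0\})^d$. A \textit{separating system} of size $m$ consists of polynomials $q_1,\dots,q_m$ and a smooth density $u\ge0$ on $\R^d$, with moments of all orders, such that:

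\noindent(S1) the sets $\{x\in\R^d:q_j(x)>0\}$ are pairwise disjoint and relatively compact in $\R^d_*$;

\noindent(S2) $\int q_ju\,dx>0$ for each $j$.

\noindent If all $q_j\in\Pol_n$, then any positive measure with the same moments as $u\,dx$ up to degree $n$ charges each of the sets in (S1). Hence $M_n^*(u\,dx)\ge m$. We first construct systems that nearly exhaust a box of exponents.

\begin{proposition}\label{box}
Let $a\in(2\Z_+)^d$, and let $k_1,\dots,k_d$ be positive integers. There is a separating system of size $\prod_j2k_j$, with $u\in C_c^\infty(\R^d_*)$, whose polynomials have all their exponents in $a+\prod_j[0,2k_j]$.
\end{proposition}

The proof rests on the next lemma, which is the only place where $d\ge3$ is used. We work on the torus $(\R/2\pi\Z)^d$ and write $z_j:=e^{i\theta_j}$. A polynomial is \textit{multi-affine} if it has degree at most one in each variable.

\begin{lemma}\label{choilam}
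There is a trigonometric polynomial $F_d\ge0$, of degree at most one in each of $\theta_1,\dots,\theta_d$, whose zero set $Z_d$ has exactly $2^d$ points, and such that no nonzero complex multi-affine polynomial in $z$ vanishes on $Z_d$.
\end{lemma}

\begin{proof}
Let
\[
F_3:=1-\cos\theta_1\cos\theta_2\cos\theta_3-\sin\theta_1\sin\theta_2\sin\theta_3 .
\]
In the variables $x_j=\cot(\theta_j/2)$ this is, up to a positive factor, the polynomial $1+x_1^2x_2^2+x_2^2x_3^2+x_3^2x_1^2-4x_1x_2x_3$ of Choi and Lam \cite{CL}. For $j\ne l$, the Cauchy--Schwarz inequality in the third variable gives
\[
(1-F_3)^2\le1-\cos^2\theta_j\sin^2\theta_l-\sin^2\theta_j\cos^2\theta_l .
\]
So $F_3\ge0$, and at a zero either all the sines or all the cosines vanish. Thus $Z_3=G\cup iG$, where $G:=\{z\in\{\pm1\}^3:z_1z_2z_3=1\}$. Suppose that $\sum_{S\subseteq\{1,2,3\}}b_Sz^S$ vanishes on $Z_3$. Two distinct monomials define the same character of $G$ exactly when they are complementary. Hence, with $s=\card S$,
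\[
b_S+b_{S^c}=0\quad\text{and}\quad i^{s}b_S+i^{3-s}b_{S^c}=0 .
\]
Since $i^s\ne i^{3-s}$, all $b_S$ vanish.

Given $F_d$, choose $\alpha$ with $Z_d\cap(Z_d-\alpha)=\emptyset$, and put
\[
F_{d+1}(\theta,\tau):=F_d(\theta)(1+\cos\tau)+F_d(\theta+\alpha)(1-\cos\tau).
\]
Its zero set is $(Z_d\times\{0\})\cup((Z_d-\alpha)\times\{\pi\})$. A multi-affine polynomial vanishing there vanishes identically for $z_{d+1}=1$ and for $z_{d+1}=-1$, so it is zero.
\end{proof}

\begin{proof}[Proof of Proposition \ref{box}]
The zero set $Z$ of $F(\theta):=F_d(k_1\theta_1,\dots,k_d\theta_d)$ has $m:=\prod2k_j$ points. Suppose that a polynomial $P(z)$, of degree less than $2k_j$ in each $z_j$, vanishes on $Z$. Write
\[
P(z)=\sum_{0\le r_j<k_j}z^rP_r(z_1^{k_1},\dots,z_d^{k_d})
\]
with $P_r$ multi-affine. The set $Z$ is invariant under multiplication of $z_j$ by $k_j$-th roots of unity. Averaging against the characters of this group shows that each $P_r$ vanishes on $Z_d$, so $P=0$. These polynomials form a space of dimension $m$, so they interpolate arbitrary data on $Z$. Multiplying by $\prod z_j^{-k_j}$ and taking real parts, we see that the space $\mathcal T$ of real trigonometric polynomials of degree at most $k_j$ in each $\theta_j$ interpolates arbitrary real data on $Z$.

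After a translation, we may assume that no point of $Z$ has a coordinate in $\pi\Z$. Choose disjoint open neighborhoods $U_\zeta$ of the points $\zeta\in Z$, whose closures also avoid such coordinates. Let $l_\zeta\in\mathcal T$ equal $1$ at $\zeta$ and $0$ on the rest of $Z$, and put
\[
f_\zeta:=l_\zeta-\frac1{2m}-TF\in\mathcal T .
\]
The function $F$ is positive on the compact set $\{l_\zeta\ge1/(2m)\}\setminus U_\zeta$. So for large $T$ we have $f_\zeta<0$ off $U_\zeta$. Also $\sum_{\zeta'\in Z}f_\zeta(\zeta')=1/2$. Smoothing the counting measure of $Z$, we obtain $v\in C_c^\infty(\bigcup U_\zeta)$ with $v\ge0$ and $\int f_\zeta v\,d\theta>0$ for all $\zeta$.

Substitute $x_j=\cot(\theta_j/2)$, and let $\omega(x):=x^a\prod(1+x_j^2)^{k_j}$. This function is nonnegative on $\R^d$ and positive on $\R^d_*$. The functions $q_\zeta:=\omega f_\zeta$ are polynomials in $x$ with exponents in the required box. They form a separating system with the density $u$ defined by $\omega u\,dx=v\,d\theta$.
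\end{proof}

Systems with separated exponents can be combined by placing them at different scales. Let $D_T$ be the linear map which multiplies the coordinate $x_i$ by $T$.

\begin{lemma}\label{glue}
Let $(q_j;u)$ and $(q'_j;u')$ be separating systems, with $u'\in C_c^\infty(\R^d_*)$. Suppose that the exponents of $x_i$ are less than $b$ in every $q_j$ and greater than $b$ in every $q_j'$. Put $u_T:=T^{-b-1}u'\circ D_T^{-1}$. For all large $T$, the polynomials $q_j$ and $q'_j\circ D_T^{-1}$ together form a separating system with density $u+u_T$.
\end{lemma}

\begin{proof}
Condition (S1) holds for large $T$, because $D_T$ moves compact subsets of $\R^d_*$ to infinity. Moreover,
\begin{equation}\label{scale}
\int|x^\alpha|\,u_T\,dx=T^{\alpha_i-b}\int|x^\alpha|\,u'\,dx ,
\end{equation}
so $\int|q_j|u_T\,dx\to0$. Finally, $T^b\int(q_j'\circ D_T^{-1})u_T\,dx=\int q'_ju'\,dx>0$, while $T^b\int(q_j'\circ D_T^{-1})u\,dx\to0$. This gives (S2).
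\end{proof}

Note that this operation does not change the exponents occurring in any of the polynomials.

\begin{proof}[Proof of Theorem \ref{sharp}]
(i) Partition $\{\alpha\in\Z_+^d:|\alpha|\le n\}$ into maximal dyadic cubes, that is, maximal subsets of the form $2^l\beta+\{0,\dots,2^l-1\}^d$ with $\beta\in\Z_+^d$. By maximality, a cube of side $2^l$ lies in the layer $n-d2^{l+1}<|\alpha|\le n$. So there are $O(n^{d-1}2^{-l(d-1)})$ cubes of that side. For $l\ge2$, Proposition \ref{box} gives a system of size $(2^l-2)^d$ with exponents in the cube. We discard the cubes with $l\le1$. In either case the size falls short of the number of points in the cube by $O(2^{l(d-1)})$, and there are $O(\log n)$ values of $l$.

Disjoint dyadic cubes can be separated by repeated bisection along coordinate hyperplanes. Reversing these bisections and applying Lemma \ref{glue} at each one, we obtain a single system in $\Pol_n$ of size $N_{n,d}-O(n^{d-1}\log n)$, with compactly supported density. An affine change of variables moves the support into $K$. It preserves degrees and the disjointness of the sets $\{q_j>0\}$. Adding a small positive constant to the density on $K$ preserves (S2). This proves the lower bound, and Theorem \ref{thmR} then gives $\mathcal C_{n,d}/N_{n,d}\to1$.

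(ii) To each $J=(j_1,\dots,j_d)$ with positive integer entries, attach the box $\prod_i[2j_i^2,\,2j_i^2+4j_i]$. By Proposition \ref{box} it carries a system of size $\prod4j_i$. Let $S_{j,i}$ be the finite set of those $J$ whose largest entry is $j$ and occurs last in position $i$. By Lemma \ref{glue}, the systems indexed by $S_{j,i}$ combine into one. Arrange the nonempty sets $S_{j,i}$ in the lexicographic order of $(j,i)$. The exponents of $x_i$ exceed $b:=2j^2-1$ in the boxes of $S_{j,i}$, and are less than $b$ in all earlier boxes. Hence, starting from the empty system with density $e^{-|x|^2}$, we may adjoin these systems one after another by Lemma \ref{glue}.

For each polynomial $q$ so obtained, let $\iota(q)>0$ be its integral at the stage when it is introduced. By \eqref{scale}, at the $r$-th stage we can choose $T$ so large that $u_T$ is supported in $\{|x|>r\}$, that $\int|x^\alpha|u_T\,dx\le2^{-r}$ for $|\alpha|<b$, and that $\int|q|u_T\,dx\le2^{-r-1}\iota(q)$ for every earlier $q$. The sum $u$ of the Gaussian and all the $u_T$ is then smooth and positive. It has moments of all orders because $b\to\infty$, and $\int qu\,dx\ge\iota(q)/2>0$ for every $q$.

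Thus $M_n(u\,dx)$ is at least the sum of $\prod4j_i$ over the boxes contained in $\{|\alpha|\le n\}$. The number $\prod4j_i$ counts the integer points of the half-open box $\prod[2j_i^2,2j_i^2+4j_i)$. The intervals $[2j^2,2j^2+4j)$ omit only $O(\sqrt n)$ integers in $[0,n]$. Also, for a suitable $C=C(d)$, every box that meets $\{|\alpha|\le n-C\sqrt n\}$ lies in $\{|\alpha|\le n\}$. The sum is therefore $N_{n,d}-O(n^{d-1/2})$.
\end{proof}

\begin{thebibliography}{BDIM}

\bibitem[Ba]{BAR} M. Baran, \textit{Complex equilibrium measure and Bernstein type theorems for compact sets in $\R^n$}, Proc. Amer. Math. Soc. 123 (1995), 485--494.

\bibitem[BT]{BT} C. Bayer and J. Teichmann, \textit{The proof of Tchakaloff's theorem}, Proc. Amer. Math. Soc. 134 (2006), 3035--3040.

\bibitem[Be]{BEC} W. Beckner, \textit{Inequalities in Fourier analysis}, Ann. of Math. 102 (1975), 159--182.

\bibitem[BM]{BM} E. Bierstone and P. Milman, \textit{Semianalytic and subanalytic sets}, Publ. Math. IH\'ES 67 (1988), 5--42.

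\bibitem[BRV]{BRV} A. Bondarenko, D. Radchenko and M. Viazovska, \textit{Optimal asymptotic bounds for spherical designs}, Ann. of Math. 178 (2013), 443--452.

\bibitem[BG]{BG} Yu. Brudnyi and M. Ganzburg, \textit{On an extremal problem for polynomials in $n$ variables}, Math. USSR-Izv. 7 (1973), 345--356.

\bibitem[BDIM]{BDIM} E. Brugall\'e, A. Degtyarev, I. Itenberg and F. Mangolte, \textit{Real algebraic curves with large finite number of real points}, arXiv:1807.03992.

\bibitem[CL]{CL} M.-D. Choi and T.-Y. Lam, \textit{Extremal positive semidefinite forms}, Math. Ann. 231 (1977), 1--18.

\bibitem[CF]{CF} R. Curto and L. Fialkow, \textit{A duality proof of Tchakaloff's theorem}, J. Math. Anal. Appl. 269 (2002), 519--532.

\bibitem[DK]{DK} P. di Dio and M. Kummer, \textit{The multidimensional truncated moment problem: Carath\'eodory numbers from Hilbert functions}, Math. Ann. 380 (2021), 267--291.

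\bibitem[DS]{DS} P. di Dio and K. Schm\"udgen, \textit{The multidimensional truncated moment problem: Carath\'eodory numbers}, J. Math. Anal. Appl. 461 (2018), 1606--1638.

\bibitem[Hu]{HUA} X. Huang, \textit{Polynomial spaces are locally Paley--Wiener: spectral geometry and sampling redundancy}, arXiv:2611.25844.

\bibitem[MNW]{MNW} H. Mhaskar, F. Narcowich and J. Ward, \textit{Spherical Marcinkiewicz--Zygmund inequalities and positive quadrature}, Math. Comp. 70 (2001), 1113--1130.

\bibitem[Pu]{PUT} M. Putinar, \textit{A note on Tchakaloff's theorem}, Proc. Amer. Math. Soc. 125 (1997), 2409--2414.

\bibitem[Re]{REV} Sz. R\'ev\'esz, \textit{Inequalities for multivariate polynomials}, arXiv:math/0703387.

\bibitem[Ri]{RIC} H. Richter, \textit{Parameterfreie Absch\"atzung und Realisierung von Erwartungswerten}, Bl. Dtsch. Ges. Versicherungsmath. 3 (1957), 147--161.

\bibitem[RS]{RS} C. Riener and M. Schweighofer, \textit{Optimization approaches to quadrature: new characterizations of Gaussian quadrature on the line and quadrature with few nodes on plane algebraic curves, on the plane and in higher dimensions}, J. Complexity 45 (2018), 22--54.

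\bibitem[Ro]{ROG} C. A. Rogers, \textit{Mean values over the space of lattices}, Acta Math. 94 (1955), 249--287.

\bibitem[Sc]{SCH} W. Schmidt, \textit{The measure of the set of admissible lattices}, Proc. Amer. Math. Soc. 9 (1958), 390--403.

\bibitem[SK]{SK} I. Sloan and P. Kachoyan, \textit{Lattice methods for multiple integration: theory, error analysis and examples}, SIAM J. Numer. Anal. 24 (1987), 116--128.

\bibitem[Tc]{TCH} V. Tchakaloff, \textit{Formules de cubatures m\'ecaniques \`a coefficients non n\'egatifs}, Bull. Sci. Math. 81 (1957), 123--134.

\end{thebibliography}
\end{document}
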